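\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\clat}{\mathbf{CLat}_{\wedge}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dF}{\dot{F}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\sffamily #1}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Fibrational Initial Algebra-Final Coalgebra Coincidence\\ without Iteration: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over an inductive datatype, the inductive and the coinductive reading of a recursive specification often agree. Kori, Hasuo and Katsumata proved this for every fibred lifting of a set functor with an initial algebra, along any $\clat$-fibration with stable chain colimits. We give a short proof of their theorem under the same hypotheses. It rests on one observation: a suitable maximal subset of the initial algebra on which an invariant implies a pre-fixed point is a subalgebra, and hence is everything. No functor is iterated and no convergence theorem is used. In an appendix we also give a short proof of their theorem for non-posetal fibrations, with one hypothesis removed.
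\end{abstract}

\section{Introduction}

\myparagraph{Inductive and Coinductive Predicates}
An initial algebra $\beta\colon F(\mu F)\to\mu F$ of a set functor $F$ models a datatype, such as that of finite trees. Predicates on sets are modeled by a fibration $p\colon\E\to\Set$, and a lifting $\dF$ of $F$ to $\E$ says how a predicate propagates through one layer of constructors. These data determine a monotone operator on the predicates over $\mu F$. Its least fixed point is the inductive reading of $\dF$, and its greatest fixed point is the coinductive one.

\myparagraph{The IF/I Coincidence}
The main theorem of Kori, Hasuo and Katsumata~\cite[Thm.~4.4]{KHK21} says that the two readings agree if $\dF$ is fibred and $p$ has stable chain colimits. They call this the \emph{IF/I coincidence}, and use it to certify liveness properties by invariants.

Their proof compares four transfinite chains: the initial chains of $F$ and of $\dF$, and the iterations of the above operator from $\bot$ and from $\top$. It needs colimits in $\E$ to build the second chain, and the theorem of Trnkov\'a et al.~\cite{TAKR75} to know that the first converges. The comparison~\cite[Prop.~4.5]{KHK21} takes two transfinite inductions. Their limit cases call on a further transfinite construction~\cite[Lem.~A.3]{KHK21} and on a result of Barr~\cite{Barr92}.

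\myparagraph{Contribution: a Proof by Maximality}
We prove the same theorem with none of the four chains. Instead of approximating the two fixed points, we fix a post-fixed point $P$ and a pre-fixed point $Q$ and ask \emph{on which subsets of $\mu F$} the inequality $P\le Q$ holds. Each hypothesis then has one task.
\begin{itemize}
\item Fibredness: these subsets are closed under applying one layer of constructors.
\item Stability: they are closed under unions of chains, so that Zorn's lemma applies.
\item Initiality: the maximal subset so obtained is a subalgebra, so it is $\mu F$.
\end{itemize}
Apart from standard forms of the axiom of choice, the only results used are Lambek's lemma and the Knaster--Tarski theorem. No result of~\cite{KHK21} is assumed.

\myparagraph{Related Work}
The theorem and the definitions in \S\ref{sec:ifi}--\ref{sec:main} are due to~\cite{KHK21}, whose proof is the only earlier one we know. The reduction to fixed points in a single fibre is also found there~\cite[Prop.~3.5]{KHK21}, and our use of fibredness in~\eqref{eq:step} adapts the successor step of~\cite[Prop.~4.5]{KHK21}.

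The idea of replacing the initial chain by a monotone operator on subobjects is taken from Ad\'amek, Milius and Moss~\cite{AMM21}, who use it to construct initial algebras of functors that preserve monomorphisms. Our maximality argument is a form of the Zermelo--Pataraia fixed point induction presented there. What we add is its application to the restrictions of two given predicates. Since we take images, $F$ need not preserve monomorphisms.

Related uniqueness results hold in other settings. Pradic and Price~\cite[Prop.~19]{PP26} show that, for a fibred polynomial functor, fixed points over the base initial algebra are unique up to isomorphism. Alexandru, Urbat and Wi{\ss}mann~\cite{AUW25} show that all coalgebras of a well-founded functor on indexed families are recursive, which is close in spirit to our Prop.~\ref{prop:recursive}.

\myparagraph{Organization}
We fix notation in \S\ref{sec:pre}, recall the IF/I coincidence in \S\ref{sec:ifi}, and prove the theorem in \S\ref{sec:main}. Appendix~\ref{ap:general} treats non-posetal fibrations; the main text does not depend on it.

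\section{Preliminaries}\label{sec:pre}

\subsection{Fibrations}
We follow~\cite{Jacobs99}. Let $p\colon\E\to\B$ be a functor. An object or morphism of $\E$ lies \emph{above} its image under $p$, and a morphism above an identity is \emph{vertical}. The objects above $X$ and the vertical morphisms between them form the \emph{fibre} $\E_X$.

\begin{definition}[fibration, fibred lifting]
A morphism $u\colon P\to Q$ in $\E$ is \emph{cartesian} if every morphism into $Q$ above a composite $pu\circ k$ equals $u\circ h$ for exactly one $h$ above $k$. We call $p$ a \emph{fibration} if above each $f\colon X\to pQ$ there is a cartesian morphism $f^*Q\to Q$. It is a \emph{$\clat$-fibration} if moreover the fibres are complete lattices and the maps $f^*$ preserve meets.

A \emph{lifting} of $F\colon\B\to\B$ is a functor $\dF\colon\E\to\E$ with $p\dF=Fp$. It is \emph{fibred} if it sends cartesian morphisms to cartesian morphisms.
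\end{definition}

When the fibres are posets, vertical isomorphisms are identities, and the definitions unfold to the following rules.
\begin{itemize}
\item There is a morphism $P\to Q$ above $f$ if and only if $P\le f^*Q$, and there is at most one. In particular, $p$ is faithful.
\item Each $f^*$ is monotone, $\id^*=\id$, and $(g\circ f)^*=f^*g^*$.
\item A fibred lifting $\dF$ is monotone on each fibre and satisfies $\dF f^*Q=(Ff)^*\dF Q$.
\end{itemize}

\subsection{Initial Algebras and Fixed Points}
An \emph{$F$-algebra} is a morphism $a\colon FX\to X$. A morphism from it to $b\colon FY\to Y$ is an $h\colon X\to Y$ with $h\circ a=b\circ Fh$. \emph{Coalgebras} are defined dually. Lambek's lemma~\cite{Lambek68} says that an initial algebra $\beta\colon F(\mu F)\to\mu F$ is an isomorphism. From the Knaster--Tarski theorem~\cite{Tarski55} we need only that a monotone endomap of a complete lattice has a fixed point.

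\section{The IF/I Coincidence}\label{sec:ifi}

The property to be established is the following.

\begin{definition}[{IF/I coincidence~\cite[Def.~3.1]{KHK21}}]\label{def:ifi}
For a lifting $\dF$ of $F$ along a fibration $p$, the tuple $(p,F,\dF)$ satisfies the \emph{IF/I coincidence} when
\begin{enumerate}
\item $F$ has an initial algebra $\beta\colon F(\mu F)\to\mu F$;
\item $\dF$ has an initial algebra $\dot\beta$ that lies above $\beta$; and
\item every $\dF$-coalgebra above $\beta^{-1}$ has exactly one vertical coalgebra morphism to $\dot\beta^{-1}$.
\end{enumerate}
\end{definition}

When the fibres are posets, $P\in\E_{\mu F}$ carries a coalgebra above $\beta^{-1}$ if and only if $P\le(\beta^{-1})^*\dF P$, that is, $\beta^*P\le\dF P$. Likewise, $Q\in\E_{\mu F}$ carries an algebra above $\beta$ if and only if $\dF Q\le\beta^*Q$.

\section{IF/I Coincidence from a Maximal Subset}\label{sec:main}

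We first recall the stability hypothesis and state the theorem.

\begin{definition}[{stable chain colimits~\cite[Def.~4.1]{KHK21}}]\label{def:stable}
A fibration $p\colon\E\to\B$ has \emph{stable chain colimits} if, for every ordinal $\lambda\ge0$, every chain $(X_i)_{i<\lambda}$ in $\B$ has a colimit $(\kappa_i\colon X_i\to X)_{i<\lambda}$, and for every $P\in\E_X$ the cartesian morphisms $(\kappa_i^*P\to P)_{i<\lambda}$ form a colimit in $\E$.
\end{definition}

Here $\kappa_i^*P\to\kappa_j^*P$ is the unique morphism above $X_i\to X_j$ that commutes with the cartesian morphisms into $P$. The choice of the colimit $X$ does not matter, since a cartesian morphism above an isomorphism is an isomorphism.

\begin{theorem}[{\cite[Thm.~4.4]{KHK21}}]\label{thm:main}
Let $\dF$ be a lifting of $F\colon\Set\to\Set$ along a $\clat$-fibration $p\colon\E\to\Set$. Suppose that
\begin{enumerate}
\item $F$ has an initial algebra $\beta\colon F(\mu F)\to\mu F$,
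\item $\dF$ is fibred, and
\item $p$ has stable chain colimits.
\end{enumerate}
Then the IF/I coincidence holds for $(p,F,\dF)$.
\end{theorem}

The theorem follows from a comparison principle: over $\mu F$, every coalgebra is below every algebra.

\begin{proposition}[comparison]\label{prop:compare}
In the setting of Thm.~\ref{thm:main}, let $P,Q\in\E_{\mu F}$ satisfy $\beta^*P\le\dF P$ and $\dF Q\le\beta^*Q$. Then $P\le Q$.
\end{proposition}

\begin{proof}
For a subset $S\subseteq\mu F$ with inclusion $m_S\colon S\to\mu F$, let $S^+\subseteq\mu F$ be the image of $\beta\circ Fm_S\colon FS\to\mu F$. If $S\subseteq T$, then $Fm_S$ factors through $Fm_T$, so $S^+\subseteq T^+$. Call $S$ \emph{good} if $m_S^*P\le m_S^*Q$.

\smallskip
\emph{Step 1: if $S$ is good, so is $S^+$.} Put $f=\beta\circ Fm_S$. The assumptions on $P$ and $Q$ and fibredness give
\begin{equation}\label{eq:step}
f^*P\;\le\;(Fm_S)^*\dF P\;=\;\dF m_S^*P\;\le\;\dF m_S^*Q\;=\;(Fm_S)^*\dF Q\;\le\;f^*Q .
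\end{equation}
Choosing preimages gives $s\colon S^+\to FS$ with $f\circ s=m_{S^+}$. Apply $s^*$ to~\eqref{eq:step}.

\smallskip
\emph{Step 2: the union $S$ of a (possibly empty) chain of good subsets is good.} Passing to a cofinal well-ordered subchain, write the chain as $(S_i)_{i<\lambda}$. The inclusions $\kappa_i\colon S_i\to S$ form a colimit in $\Set$. Since $S_i$ is good, there is a morphism $\kappa_i^*m_S^*P\to m_S^*Q$ above $\kappa_i$. These morphisms form a cocone because $p$ is faithful. By stability, they induce $t\colon m_S^*P\to m_S^*Q$ with $pt\circ\kappa_i=\kappa_i$ for all $i$. Thus $pt=\id_S$, and $S$ is good.

\smallskip
\emph{Step 3: $\mu F$ is good.} Consider the good subsets $S$ with $S\subseteq S^+$. By Steps~1--2 and monotonicity of $(-)^+$, this family is closed under $(-)^+$ and under unions of chains. By Zorn's lemma it has a maximal member $S$, and maximality forces $S^+=S$. So $\beta\circ Fm_S=m_S\circ b$ for some $b\colon FS\to S$. Initiality gives an algebra morphism $h$ from $\beta$ to $b$, and also gives $m_S\circ h=\id_{\mu F}$. Hence $S=\mu F$, and so $P\le Q$.
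\end{proof}

It remains to read off the two universal properties.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By the Knaster--Tarski theorem, the monotone map $(\beta^{-1})^*\dF$ on $\E_{\mu F}$ has a fixed point $M$; thus $\dF M=\beta^*M$. We obtain morphisms $\dot\beta\colon\dF M\to M$ above $\beta$ and $M\to\dF M$ above $\beta^{-1}$. They are mutually inverse because $p$ is faithful.

\smallskip
\emph{Initiality of $\dot\beta$.} Take any algebra $\dF R\to R$, say above $a\colon FX\to X$. Let $h\colon\mu F\to X$ be the unique algebra morphism from $\beta$ to $a$. Then
\[
\dF h^*R\;=\;(Fh)^*\dF R\;\le\;(Fh)^*a^*R\;=\;\beta^*h^*R,
\]
so $M\le h^*R$ by Prop.~\ref{prop:compare}. Hence there is exactly one morphism $M\to R$ above $h$. It is an algebra morphism by faithfulness, and every algebra morphism $M\to R$ lies above $h$ by uniqueness of $h$.

\smallskip
\emph{Finality of $\dot\beta^{-1}$ over $\beta^{-1}$.} If $P$ carries a coalgebra above $\beta^{-1}$, then $P\le M$ by Prop.~\ref{prop:compare}. Hence there is exactly one vertical morphism $P\to M$, and it is a coalgebra morphism by faithfulness.
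\end{proof}

\begin{remark}
Preservation of meets by $f^*$ was never used, and completeness of the fibres served only to produce $M$. In particular, Prop.~\ref{prop:compare} holds when the fibres are arbitrary posets.
\end{remark}

\section{Conclusions and Future Work}

Over $\Set$, the IF/I coincidence comes down to the fact that an initial algebra has no proper subalgebra. Fibredness and stability are what allow this induction principle to be applied to an inequality between abstract predicates. We used choice to split a surjection, to well-order chains and to find a maximal subset. It would be interesting to find a form of stability under which the argument becomes constructive, with Pataraia's theorem in place of Zorn's lemma as in~\cite{AMM21}.

\appendix

\section{IF/I Coincidence for Non-Posetal Fibrations}\label{ap:general}

Kori, Hasuo and Katsumata also prove a variant of Thm.~\ref{thm:main} for arbitrary fibrations, in which convergence of the initial chain is a hypothesis~\cite[Thm.~A.1]{KHK21}. It too follows from a direct comparison of coalgebras with algebras.

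An \emph{initial chain} of an endofunctor $G$ is a chain $(w_{j,i}\colon W_j\to W_i)_{j\le i}$, indexed by all ordinals, such that $W_{i+1}=GW_i$, $w_{j+1,i+1}=Gw_{j,i}$, and $(w_{j,i})_{j<i}$ is a colimit whenever $i$ is $0$ or a limit ordinal. Each $c_i=w_{i,i+1}$ is a $G$-coalgebra, $c_{i+1}=Gc_i$, and $w_{j,i}$ is a coalgebra morphism from $c_j$ to $c_i$. The chain \emph{converges} if some $c_i$ is invertible.

\begin{theorem}\label{thm:general}
Let $\dF$ be a lifting of $F$ along a fibration $p\colon\E\to\B$, where $\E$ and $\B$ have colimits of chains. Suppose that
\begin{enumerate}
\item the initial chain of $\dF$ converges,
\item $\dF$ is fibred,
\item $p$ has stable chain colimits, and
\item $p$ preserves colimits of chains.
\end{enumerate}
Then the IF/I coincidence holds for $(p,F,\dF)$.
\end{theorem}

The original statement assumes in addition that the functors $f^*$ preserve chain colimits in the fibres. We do not need this.

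A \emph{solution} of a coalgebra $\gamma\colon P\to\dF P$ in an algebra $\delta\colon\dF Q\to Q$ is a morphism $f\colon P\to Q$ with $f=\delta\circ\dF f\circ\gamma$. Precomposing a solution with a coalgebra morphism gives a solution. A coalgebra is \emph{recursive} if it has exactly one solution in every algebra.

It is known that the coalgebras $c_i$ are recursive (see~\cite{AMM20}), because recursive coalgebras are closed under application of the functor~\cite[Prop.~6]{CUV06} and under colimits (see~\cite{AMM21}). We adapt these two arguments to every coalgebra \emph{above} $c_i$.

\begin{proposition}\label{prop:recursive}
Let $\dF$ be a fibred lifting of $F$ along a fibration with stable chain colimits, and let $(w_{j,i})$ be an initial chain of $F$. For each ordinal $i$, every coalgebra $\gamma\colon P\to\dF P$ above $c_i$ is recursive.
\end{proposition}

\begin{proof}
Fix an algebra $\delta\colon\dF Q\to Q$. We use induction on $i$.

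\smallskip
\emph{Successor case, $i=j+1$.} Let $u\colon R\to P$ be cartesian above $c_j$. Then $\dF u$ is cartesian above $Fc_j=c_i$, so $\gamma=\dF u\circ v$ for a vertical $v\colon P\to\dF R$. The coalgebra $v\circ u$ lies above $c_j$, so it has a unique solution $g$. Put $f=\delta\circ\dF g\circ v$. Then $f\circ u=g$, whence
\[
\delta\circ\dF f\circ\gamma\;=\;\delta\circ\dF(f\circ u)\circ v\;=\;f .
\]
Conversely, $u$ is a coalgebra morphism from $v\circ u$ to $\gamma$. So any solution $f'$ of $\gamma$ satisfies $f'\circ u=g$, and therefore $f'=\delta\circ\dF(f'\circ u)\circ v=f$.

\smallskip
\emph{Zero or limit case.} For $j\le k<i$, let $u_j\colon P_j\to P$ be cartesian above $w_{j,i}$, and let $u_{j,k}\colon P_j\to P_k$ be the morphism above $w_{j,k}$ with $u_k\circ u_{j,k}=u_j$. Since $\dF u_j$ is cartesian, there is a unique $\gamma_j\colon P_j\to\dF P_j$ above $c_j$ with $\dF u_j\circ\gamma_j=\gamma\circ u_j$. Each $u_{j,k}$ is a coalgebra morphism: both $\gamma_k\circ u_{j,k}$ and $\dF u_{j,k}\circ\gamma_j$ lie above $w_{j,k+1}$, and both become $\gamma\circ u_j$ when composed with the cartesian morphism $\dF u_k$.

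By induction, $\gamma_j$ has a unique solution $f_j$, and uniqueness gives $f_k\circ u_{j,k}=f_j$. By stability, exactly one $f\colon P\to Q$ satisfies $f\circ u_j=f_j$ for all $j<i$. Every solution of $\gamma$ satisfies these equations, and so equals $f$. Finally, $f$ is a solution, because for all $j<i$ we have
\[
(\delta\circ\dF f\circ\gamma)\circ u_j\;=\;\delta\circ\dF f_j\circ\gamma_j\;=\;f_j . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:general}]
Since $p\dF=Fp$ and $p$ preserves colimits of chains, $p$ sends the initial chain $(\dot w_{j,i})$ of $\dF$ to an initial chain of $F$. Choose $\lambda$ with $\dot w_{\lambda,\lambda+1}$ invertible. Let $\dot\beta$ be its inverse and put $\beta=p\dot\beta$, so that $\beta^{-1}=c_\lambda$.

By Prop.~\ref{prop:recursive}, $\dot\beta^{-1}$ is recursive. Its solutions are exactly the algebra morphisms out of $\dot\beta$, so $\dot\beta$ is initial. The same argument for the identity fibration on $\B$, with $F$ as its own lifting, shows that $\beta$ is initial.

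Now let $\gamma$ be a coalgebra above $\beta^{-1}$. Coalgebra morphisms from $\gamma$ to $\dot\beta^{-1}$ are exactly the solutions of $\gamma$ in $\dot\beta$. By Prop.~\ref{prop:recursive} there is exactly one, say $f$. It is vertical, because $pf$ is an endomorphism of the initial algebra $\beta$.
\end{proof}

\end{document}
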